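\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lexg}{>_{\mathrm{lex}}}
\newcommand{\lexge}{\ge_{\mathrm{lex}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Optimal interpolant synthesis for concave polynomial inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An interpolation algorithm is given for conjunctions of strict and nonstrict concave polynomial inequalities of arbitrary degree. For the quadratic case, Gan et al.\ compute a Boolean combination of quadratic inequalities by $O(n)$ semi-definite programs, where $n$ is the number of variables. We prove that a single polynomial inequality always suffices, with no boundedness or regularity assumption, and we determine the exact trade-off between the number of polynomials in an interpolant and their degrees. For input of even degree $D$ with $d$ common variables, the optimal degree for $k$ polynomials is $D^{\lceil n/k\rceil-1}$ if $k<d$, and $1$ otherwise. The algorithm attains this bound with one convex program and at most $n+1$ linear programs. For rational input we prove that there is a single inequality with rational coefficients, of degree $D^{O(n)}$, and that exponential degree is then unavoidable however many polynomials are used. Finally, we characterize the pairs of convex semialgebraic sets that one inequality separates.
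\end{abstract}

\section{Introduction}

Since the work of McMillan \cite{McM}, Craig interpolants have been a standard source of predicates and invariants in program verification. For linear real arithmetic the situation is simple. By Motzkin's transposition theorem, two mutually contradictory conjunctions of strict and nonstrict inequalities have an interpolant that is a single linear inequality, and linear programming finds it \cite{RS}.

Gan, Dai, Xia, Zhan, Kapur and Chen \cite{GDX} extended this method to concave quadratic inequalities. Their version of Motzkin's theorem needs a side condition, called NSOSC, under which the interpolant is one quadratic inequality. When the condition fails, they eliminate variables and recurse. Their algorithm therefore solves $O(n)$ semi-definite programs and returns a nested Boolean combination, with a new quadratic polynomial for each call. They also point out that completeness is lost when the numerical answer has to be verified.

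We treat concave polynomials of every degree and impose no side condition. Let the input have $n$ variables, $d$ of them common, and degree at most $D$, where $D$ is even.
\begin{enumerate}
\item There is always an interpolant $p>0$ or $p\ge0$ with $\deg p\le D^{n-1}$. This bound is exact for $d\ge2$. More generally, we determine which lists of degrees suffice (Theorem~\ref{thm:main}). With $k<d$ polynomials the optimal degree is $D^{\lceil n/k\rceil-1}$. In the setting of \cite{GDX} one may thus choose between $d$ linear polynomials, $\lceil n/2\rceil$ quadratic ones, and one of degree $2^{n-1}$.
\item One convex program and at most $n+1$ linear programs find such an interpolant, as a straight-line program of polynomial length (Theorem~\ref{thm:cost}).
\item For rational input there is a single inequality with rational coefficients, of degree $D^{O(n)}$. On the other hand, some concave quadratic problems have no rational quadratic interpolant, so no rounding can make the method of \cite{GDX} complete (Theorems~\ref{thm:rat} and~\ref{thm:ratlow}).
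\item Without concavity, we give an exact criterion for two convex semialgebraic sets to be separated by one inequality (Theorem~\ref{thm:convex}).
\end{enumerate}
The difficult instances are those in which the two sets touch. We linearize all constraints at one touching point and extract a sequence of linear forms. Consecutive forms are then merged into one polynomial, at the price of a factor $D$ in the degree for each dimension gained.

Dai et al.\ \cite{DXZ} introduced Positivstellensatz methods for nonlinear interpolants. Single-polynomial interpolants exist for nonstrict formulas under the Archimedean condition \cite{GXX}. Wu et al.\ \cite{Wu} obtain semialgebraic ones on unbounded domains when the closed sets are also disjoint at infinity. The degree bounds of Korda et al.\ \cite{KLL} concern compact sets and depend on their distance. These results do not cover touching sets. Okudono et al.\ \cite{Oku} address that case by a sound search for certificates. For general semialgebraic sets a separating polynomial need not exist \cite{AAB}.

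Several of our ingredients are known. Disjoint convex sets can be separated lexicographically by affine functions \cite{MS,Sco}, so the mere existence of linear interpolants is classical. The iteration in Theorem~\ref{thm:motzkin} is a form of the search for implicit equalities of Abrams and Kerzner \cite{AK}, and of facial reduction \cite{BW}. Growth estimates like Lemma~\ref{lem:curv} appear in \cite{Yang,SSW}. Powers of $D$ arise in local error bounds for convex systems \cite{WP,BLY}, where Yi, Li and Pong \cite{YLP} recently proved the sharp exponent $D^{-n}$. Our lower bound uses the chain of inequalities familiar from that literature. Combining separating polynomials through the {\L}ojasiewicz inequality is a standard technique; see \cite{AB}.

Section~2 fixes notation, and Section~3 proves a transposition theorem for concave polynomials. Section~4 contains the main theorem, the algorithm and the matching lower bound. Section~5 deals with rational coefficients and Section~6 with general convex sets. Section~7 concludes.

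\section{Preliminaries}

Formulas are quantifier-free and interpreted over $\RR$. Coefficients are real unless stated otherwise.

\begin{definition}
Let $\phi\wedge\psi\models\bot$. An \emph{interpolant} for $\phi$ and $\psi$ is a formula $\mathcal I$ in their common variables such that $\phi\models\mathcal I$ and $\mathcal I\wedge\psi\models\bot$.
\end{definition}

A formula is \emph{built from} $p_1,\dots,p_k$ if it is a Boolean combination of the atoms $p_j>0$, $p_j=0$ and $p_j<0$, each of which may occur any number of times. The formula $(p_1,\dots,p_k)\lexg0$ says that some $p_j$ is nonzero and the first such is positive. The formula $(p_1,\dots,p_k)\lexge0$ also allows all $p_j$ to vanish. We call these formulas \emph{lexicographic}. They have the shape $p_1>0\vee(p_1\ge0\wedge\cdots)$ used in \cite{GDX}, and for $k=1$ they are single inequalities.

We write $F\lesssim G$ on a set if $F\le\kappa G$ there for some constant $\kappa>0$. Linear forms have no constant term.

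\subsection{Two classical theorems}

\begin{theorem}[Farkas' lemma, see \cite{Sch}]
Let $a_1,\dots,a_m$ be affine functions.
\begin{enumerate}
\item[(i)] If the inequalities $a_i\ge0$ have no common solution, then $\sum_i\lambda_ia_i\equiv-1$ for some $\lambda_i\ge0$. If the $a_i$ are rational, the $\lambda_i$ can be taken rational.
\item[(ii)] Let the $a_i$ be linear forms and $R$ a space of linear forms. A linear form that is nonnegative on the cone where all $a_i\ge0$ and $R$ vanishes is a nonnegative combination of the $a_i$ plus an element of $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Belousov and Klatte \cite{BK}]\label{thm:bk}
Let a nonempty set be defined by finitely many inequalities $f_i\ge0$ with concave polynomials $f_i$. A concave polynomial that is bounded above on this set attains its maximum there.
\end{theorem}

\section{Concave polynomials and their linearization}

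A concave polynomial is affine or has even degree. We fix an even $D\ge2$, and all concave polynomials below have degree at most $D$ in $\ww=(w_1,\dots,w_n)$. For $s\ge0$ put
\[ \omega(s)=\max(s^{1/2},s^{1/D}). \]
This function is increasing, and $\omega(\kappa s)\le\max(1,\kappa)\,\omega(s)$.

\subsection{Linearization}

\begin{definition}
The \emph{linearization} of a concave polynomial $f$ is $a(\ww)=f(0)+\nabla f(0)^T\ww$, and its \emph{remainder} is $h=a-f$. The \emph{curvature space} $C(f)$ is the span of the linear forms $\ww\mapsto\nabla h(\bb)^T\ww$ for $\bb\in\RR^n$.
\end{definition}

The remainder is convex and nonnegative, with $h(0)=0$. Both $a$ and the forms in $C(f)$ contain only variables of $f$. For quadratic $f$, the space $C(f)$ is the row space of the Hessian.

\begin{lemma}\label{lem:curv}
For every $c\in C(f)$ we have $|c|\lesssim\omega(h)$ on $\RR^n$. Moreover, $h(\ww)=0$ if and only if $C(f)$ vanishes at $\ww$.
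\end{lemma}

\begin{proof}
Fix $\ww$. The polynomial $t\mapsto h(t\ww)$ has no constant or linear term, and by convexity its values on $[0,1]$ lie in $[0,h(\ww)]$. By Lagrange interpolation at $0,\frac1D,\dots,1$, the absolute values of its coefficients sum to at most $\kappa_Dh(\ww)$, where $\kappa_D$ depends only on $D$. Put $\kappa_\bb=\nabla h(\bb)^T\bb-h(\bb)$. The tangent inequality at $\bb$ gives, for all real $t$,
\[ t\,\nabla h(\bb)^T\ww\le h(t\ww)+\kappa_\bb\le\kappa_D\max(t^2,|t|^D)\,h(\ww)+\kappa_\bb . \]
If $h(\ww)>0$, take $t=\pm1/\omega(h(\ww))$ to get
\[ |\nabla h(\bb)^T\ww|\le(\kappa_D+\kappa_\bb)\,\omega(h(\ww)). \]
If $h(\ww)=0$, the same inequality follows by letting $t\to\pm\infty$. Conversely, if $C(f)$ vanishes at $\ww$, then the derivative of $h$ in direction $\ww$ is identically zero, so $h(\ww)=0$. \qed
\end{proof}

\subsection{Motzkin's theorem for concave polynomials}

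Consider a system $f_i\rhd_i0$ ($1\le i\le m$), where each $f_i$ is concave and each $\rhd_i$ is $\ge$ or $>$. By Theorem~\ref{thm:bk}, the convex program
\begin{equation}\label{eq:cp}
\tau^*=\max\{\tau\mid \tau\le0,\ f_i(\ww)\ge\tau\text{ for all }i\}
\end{equation}
has an optimal solution. We translate the variables so that it has $\ww=0$, and write $f_i=a_i-h_i$ as above.

\begin{theorem}\label{thm:motzkin}
The system has no solution if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\tau^*<0$. In this case $\sum_i\lambda_ia_i\equiv-1$ for some $\lambda_i\ge0$.
\item[(b)] $\tau^*=0$, and there are sets $\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq I_r\subseteq\{i\mid f_i(0)=0\}$ with $1\le r\le n+1$, and numbers $\lambda_{t,i}\ge1$ for $i\in I_t$, such that the spaces
\[ R_t=\sum_{i\in I_t}C(f_i),\qquad T_t=R_{t-1}+\spn\{a_i\mid i\in I_t\} \]
satisfy:
\begin{itemize}
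\item[] (M1) $\sum_{i\in I_t}\lambda_{t,i}a_i\in R_{t-1}$ for $1\le t\le r$;
\item[] (M2) $R_t\not\subseteq T_t$ for $1\le t<r$;
\item[] (M3) $I_r$ contains the index of a strict inequality.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
If $\tau^*<0$, there is clearly no solution. Suppose that some $\vv$ satisfied $a_i(\vv)\ge0$ for all $i$. Then $\nabla f_i(0)^T\vv>0$ whenever $f_i(0)=\tau^*$. Hence all $f_i(s\vv)>\tau^*$ for small $s>0$, contradicting optimality. Farkas' lemma now gives the identity in (a).

Suppose (b) holds, and consider a point where $f_i\ge0$ for all $i\in I_r$. There $0\le h_i\le a_i$ for these $i$. If $R_{t-1}$ vanishes at the point, then (M1) gives $a_i=h_i=0$ for $i\in I_t$, so $R_t$ vanishes by Lemma~\ref{lem:curv}. By induction,
\begin{equation}\label{eq:vanish}
f_i,\ a_i\text{ and }C(f_i)\text{ vanish at the point, for all }i\in I_r .
\end{equation}
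By (M3) the point is not a solution.

Finally let $\tau^*=0$, and suppose there is no solution. Put $E=\{i\mid f_i(0)=0\}$. For $t=1,2,\dots$ define
\begin{align*}
K_t&=\{\ww\mid a_i(\ww)\ge0\text{ for }i\in E,\ \ c(\ww)=0\text{ for }c\in R_{t-1}\},\\
I_t&=\{i\in E\mid a_i\text{ vanishes on }K_t\}.
\end{align*}
By induction the cones $K_t$ decrease and the sets $I_t$ increase. Stop at the first $r$ with $R_r\subseteq T_r$. Then (M2) holds. For $t<r$ we have $T_t\subsetneq T_t+R_t\subseteq T_{t+1}$, so $r\le n+1$.

Choose $\vv_t\in K_t$ with $a_j(\vv_t)>0$ for all $j\in E\setminus I_t$. For $i\in I_t$, Farkas' lemma applied to $-a_i$ gives $a_i+\sum_{j\in E}\mu_ja_j\in R_{t-1}$ with $\mu_j\ge0$. Evaluation at $\vv_t$ shows that $\mu_j=0$ for $j\notin I_t$. Summing over $i\in I_t$ gives (M1).

The space $T_r\supseteq R_r$ vanishes on $K_r$. By Lemma~\ref{lem:curv}, $f_i(s\vv_r)=0$ for all $i\in I_r$ and $s>0$. All other $f_i$ are positive at $s\vv_r$ for small $s>0$. Since this point is not a solution, (M3) holds. \qed
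\end{proof}

We refer to the indices $t=1,\dots,r$ as \emph{rounds}.

\section{Algorithm for generating interpolants for concave polynomial inequalities}

\begin{problem}\label{prob}
Let $\ww=(\xx,\yy,\zz)$ consist of $n$ variables, of which $d\ge1$ are in $\xx$. Given mutually contradictory formulas
\[ \phi=\bigwedge_{i\in\Phi}f_i(\xx,\yy)\rhd_i0,\qquad \psi=\bigwedge_{i\in\Psi}f_i(\xx,\zz)\rhd_i0, \]
where $\Phi,\Psi$ partition $\{1,\dots,m\}$ and all $f_i$ are concave of degree at most $D$, find an interpolant in the common variables $\xx$.
\end{problem}

We say that positive integers $e_1,\dots,e_k$ \emph{cover} a set $S$ of integers if $S=S_1\cup\dots\cup S_k$, where $D^{i'-i}\le e_j$ for all $i,i'\in S_j$. Equivalently, $S$ lies in a union of $k$ intervals, the $j$th of which contains $1+\lfloor\log_De_j\rfloor$ integers.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $n$, $d$, $D$ and positive integers $e_1,\dots,e_k$. The following are equivalent.
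\begin{enumerate}
\item[(i)] Every instance of Problem~\ref{prob} has an interpolant built from polynomials $p_1,\dots,p_k$ with $\deg p_j\le e_j$.
\item[(ii)] Every instance has a lexicographic interpolant built from such polynomials, taken in a suitable order.
\item[(iii)] The numbers $e_1,\dots,e_k$ cover every $d$-element subset of $\{1,\dots,n\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The least $e$ such that every instance has an interpolant built from $k$ polynomials of degree at most $e$ is $1$ if $k\ge d$, and $D^{\lceil n/k\rceil-1}$ if $k<d$. In particular, every instance has an interpolant $p>0$ or $p\ge0$ with $\deg p\le D^{n-1}$.
\end{corollary}

\begin{proof}
For $k\ge d$, cover by singletons. For $k<d$ put $g=\lceil n/k\rceil-1=\lfloor(n-1)/k\rfloor\ge1$. Then $k$ intervals of $g+1$ integers cover $\{1,\dots,n\}$. Conversely, some $d$-element subset contains $1,1+g,\dots,1+kg$. Two of these numbers lie in the same $S_j$, so $e\ge D^g$. \qed
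\end{proof}

Clearly (ii) implies (i). Sections~\ref{sec:base} and~\ref{sec:general} prove that (iii) implies (ii), and Section~\ref{sec:lower} proves that (i) implies (iii). We apply Theorem~\ref{thm:motzkin} to $\phi\wedge\psi$ and keep its notation. Let $P,Q\subseteq\RR^n$ be the sets defined by $f_i\ge0$ for $i\in\Phi$ and for $i\in\Psi$, respectively.

\subsection{Base case: $\tau^*<0$}\label{sec:base}

Put
\[ \ell=\sum_{i\in\Phi}\lambda_ia_i=-1-\sum_{i\in\Psi}\lambda_ia_i . \]
The first expression does not contain $\zz$ and the second does not contain $\yy$, so $\ell\in\RR[\xx]$. Since $a_i\ge f_i$, we have $\ell\ge0$ on $P$ and $\ell\le-1$ on $Q$. Thus $\ell\ge0$ is an interpolant.

\subsection{General case: $\tau^*=0$}\label{sec:general}

Let $R_t^\Phi$ and $R_t^\Psi$ be the sums of the $C(f_i)$ over $I_t\cap\Phi$ and $I_t\cap\Psi$. Put $\alpha_0=\beta_0=0$ and
\[ \alpha_t=\sum_{i\in I_t\cap\Phi}\lambda_{t,i}a_i,\qquad \beta_t=\sum_{i\in I_t\cap\Psi}\lambda_{t,i}a_i . \]
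By (M1), $\alpha_t+\beta_t=c_t+c_t'$ with $c_t\in R_{t-1}^\Phi$ and $c_t'\in R_{t-1}^\Psi$. Hence
\[ \ell_t=\alpha_t-c_t=-\beta_t+c_t' \]
is a linear form in $\xx$ alone. Put $\rho=(1+\|\xx\|^2)^{1/2}$.

\begin{lemma}\label{lem:est}
The following hold on $P$ for $1\le t\le r$.
\begin{enumerate}
\item[(i)] $0\le\alpha_s\lesssim\alpha_t$ for $s\le t$, and $0\le f_i\le a_i\le\alpha_t$ for $i\in I_t\cap\Phi$.
\item[(ii)] $|c|\lesssim\omega(\alpha_t)$ for every $c\in R_t^\Phi$.
\item[(iii)] $|\ell_t-\alpha_t|\lesssim\omega(\alpha_{t-1})$ and $\alpha_t\lesssim\rho$.
\item[(iv)] $\alpha_t=0$ if and only if $\ell_1=\dots=\ell_t=0$.
\end{enumerate}
The same statements hold on $Q$ with $\Psi$, $\beta_t$, $-\ell_t$ in place of $\Phi$, $\alpha_t$, $\ell_t$.
\end{lemma}

\begin{proof}
On $P$, for $i\in\Phi$, both $f_i$ and $h_i$ lie between $0$ and $a_i$. Together with $I_s\subseteq I_t$ and $\lambda_{t,i}\ge1$ this gives (i), and with Lemma~\ref{lem:curv} it gives (ii). The first part of (iii) is (ii) for $c_t$. The second part follows by induction, since $|\ell_t|\lesssim\rho$ and $\omega(\rho)\le\rho$. Statement (iv) follows from (i) and (iii). \qed
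\end{proof}

Define the \emph{level} of round $t$ as
\[ \nu_t=\dim W_t,\qquad W_t=R_{t-1}+\spn\{\ell_1,\dots,\ell_t\}. \]

\begin{lemma}\label{lem:level}
We have $\nu_1<\dots<\nu_r\le n$. If $\nu_{t+1}=\nu_t+1$, then
\[ \ell_{t+1}\in u+v+\spn\{\ell_1,\dots,\ell_t\} \]
for some $u\in R_t^\Phi$ and $v\in R_t^\Psi$ that contain only the variables $\xx$.
\end{lemma}

\begin{proof}
Since $\ell_s\in T_s\subseteq T_t$ for $s\le t$, we have $W_t\subseteq T_t$. By (M2), $W_t\subsetneq W_t+R_t\subseteq W_{t+1}$ for $t<r$. If the dimension grows by exactly one, then $\ell_{t+1}\in W_{t+1}=W_t+R_t$, which gives $u$ and $v$. Their sum contains only $\xx$. As $u$ does not contain $\zz$ and $v$ does not contain $\yy$, each of them contains only $\xx$. \qed
\end{proof}

The next lemma merges the rounds $s,\dots,t$ into one polynomial. Put $\epsilon(e)=1$ for even $e$ and $\epsilon(e)=0$ for odd $e$.

\begin{lemma}\label{lem:merge}
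For $1\le s\le t\le r$ there are an integer $e$ with $1\le e\le D^{\nu_t-\nu_s}$ and a polynomial $p\in\RR[\xx]$ of degree at most $e$ such that
\begin{align*}
\alpha_t^e&\lesssim\rho^{\epsilon(e)}p&&\text{on }P\cap\{\alpha_{s-1}=0\},\\
\beta_t^e&\lesssim-\rho^{\epsilon(e)}p&&\text{on }Q\cap\{\beta_{s-1}=0\}.
\end{align*}
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=s$ take $e=1$ and $p=\ell_s$, by Lemma~\ref{lem:est}(iii). Suppose $e$ and $p$ work for some $t<r$. Put
\[ e'=\begin{cases}De&\text{if }\nu_{t+1}=\nu_t+1,\\ De+1&\text{otherwise,}\end{cases}
\qquad G=\rho^{2\lfloor(e'-e)/2\rfloor}\,p . \]
Since $De+1\le D^2e$, we have $e'\le D^{\nu_{t+1}-\nu_s}$. Also, $G$ is a polynomial of degree at most $e'$. All estimates below are on $P\cap\{\alpha_{s-1}=0\}$, where $G\ge0$.

Let $\eta=\epsilon(e)+((e'-e)\bmod2)$. The induction hypothesis gives
\begin{equation}\label{eq:G1}
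\rho^{e'-e}\alpha_t^e\lesssim\rho^\eta G .
\end{equation}
If $e'$ is even, then $\eta=1$. If $e'$ is odd, then either $e$ is odd and $\eta=0$, or $e$ is even, $\eta=2$ and $e'\ge5$. In all cases $\eta\le e'/2$. Using $e\le e'/D\le e'/2$, $\alpha_t\lesssim\rho$ and $\rho\ge1$, we obtain
\begin{equation}\label{eq:G2}
\omega(\alpha_t)^{e'}=\max(\alpha_t^{e'/D},\alpha_t^{e'/2})\lesssim\rho^{e'/2-e}\alpha_t^e\lesssim\rho^{\eta-e'/2}G\le G .
\end{equation}

\emph{Case 1: $e'$ is odd.} For a large constant $M$ put
\begin{equation}\label{eq:odd}
p'=MG+\ell_{t+1}^{e'} .
\end{equation}
Let $\delta=|\ell_{t+1}-\alpha_{t+1}|$. If $\delta\le\alpha_{t+1}/2$, then $\ell_{t+1}\ge\alpha_{t+1}/2$. Otherwise we use $\ell_{t+1}\ge-\delta$. In both cases
\[ \ell_{t+1}^{e'}\ge(\alpha_{t+1}/2)^{e'}-2\delta^{e'} . \]
By Lemma~\ref{lem:est}(iii) and (\ref{eq:G2}), $\delta^{e'}\lesssim G$. Hence $p'\ge(\alpha_{t+1}/2)^{e'}$ for all large $M$.

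\emph{Case 2: $e'$ is even.} Take $u,v$ from Lemma~\ref{lem:level} and put
\begin{equation}\label{eq:even}
p'=MG+v^{e'}-u^{e'} .
\end{equation}
By Lemma~\ref{lem:est}(ii) and (\ref{eq:G2}), $u^{e'}\lesssim G$. So $p'\ge G+v^{e'}$ for all large $M$. By Lemma~\ref{lem:est}, each of $|u|,|\ell_1|,\dots,|\ell_t|$ is $\lesssim\alpha_t+\omega(\alpha_t)$. Therefore
\[ \alpha_{t+1}\lesssim|\ell_{t+1}|+\omega(\alpha_t)\lesssim\alpha_t+\omega(\alpha_t)+|v| . \]
Since $\eta=1$, (\ref{eq:G1}) gives $\alpha_t^{e'}\lesssim\rho^{e'-e}\alpha_t^e\lesssim\rho G$. Together with (\ref{eq:G2}) this yields $\alpha_{t+1}^{e'}\lesssim\rho(G+v^{e'})\le\rho p'$.

Exchanging $\phi$ and $\psi$ negates $p$, $G$ and the $\ell_j$, and interchanges $u^{e'}$ and $v^{e'}$. It therefore negates $p'$ in both cases. So the same argument gives the estimate on $Q\cap\{\beta_{s-1}=0\}$ for all large $M$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, (iii) implies (ii)]
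By Section~\ref{sec:base} we may assume $\tau^*=0$. Call round $t$ \emph{essential} if $\ell_t\notin\spn\{\ell_1,\dots,\ell_{t-1}\}$. There are at most $d$ essential rounds, and their levels form a set $S\subseteq\{1,\dots,n\}$. By (iii) there is a cover $S=S_1\cup\dots\cup S_k$.

Take a part $S_j$ that contains the least element of $S$, and form a block from all elements of $S$ up to $\max S_j$. Repeat with the remaining elements; no part is used twice. After renumbering the $e_j$, we obtain rounds
\[ s_1\le t_1<s_2\le t_2<\dots<s_{k'}\le t_{k'},\qquad k'\le k, \]
such that every essential round lies in some interval $[s_j,t_j]$ and $D^{\nu_{t_j}-\nu_{s_j}}\le e_j$. Let $p_j$ be given by Lemma~\ref{lem:merge} for $s_j,t_j$, and put $p_j=0$ for $j>k'$.

Consider a point of $P$. By Lemma~\ref{lem:est}(iv), if $\alpha_{t-1}=0$ and $t$ is not essential, then $\alpha_t=0$. By Lemma~\ref{lem:merge}, if $\alpha_{s_j-1}=0$, then either $p_j>0$, or $p_j=0$ and $\alpha_{t_j}=0$. Going through the rounds in order, we find that $(p_1,\dots,p_k)\lexge0$, and that all $p_j$ vanish only if $\alpha_r=0$. In that case $f_i=0$ for all $i\in I_r\cap\Phi$. The symmetric statement holds on $Q$ for $(-p_1,\dots,-p_k)$.

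By (M3), $I_r$ contains the index of a strict inequality. If this index is in $\Phi$, then $(p_1,\dots,p_k)\lexg0$ is an interpolant. If it is in $\Psi$, then $(p_1,\dots,p_k)\lexge0$ is one. \qed
\end{proof}

\begin{example}
Let $\phi=(x_1\ge x_2^2\wedge x_3>0)$ and $\psi=(x_1\le0\wedge x_2\ge x_3^2)$. Each of
\[ (x_1,-x_2,x_3)\lexg0,\qquad (x_1-x_2^2,\,x_3)\lexg0,\qquad x_1-x_2^2+x_3^4>0 \]
is an interpolant. Their degrees $1$, $2$ and $4$ are the values in Corollary~\ref{cor:main} for $n=d=3$ and $D=2$.
\end{example}

\subsection{Algorithm and complexity analysis}

Given $\phi$, $\psi$ and $k$, the algorithm proceeds as follows.
\begin{enumerate}
\item Solve (\ref{eq:cp}), move the optimal point to the origin, and compute the $a_i$ and $C(f_i)$.
\item If $\tau^*<0$, find the $\lambda_i$ by linear programming and return $\ell\ge0$ in the original variables.
\item For $t=1,2,\dots$, solve the linear program
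\[ \max\sum_{i\in E}\mu_i\quad\text{subject to}\quad 0\le\mu_i\le1,\ \ \mu_i\le\lambda_{t,i},\ \ \sum_{i\in E}\lambda_{t,i}a_i\in R_{t-1}, \]
where $E=\{i\mid f_i(0)=0\}$. Put $I_t=\{i\mid\lambda_{t,i}>0\}$. Stop when $R_t\subseteq T_t$.
\item Compute the $\ell_t$ and $\nu_t$. Group the essential rounds by the cover in Corollary~\ref{cor:main}, and merge each group using (\ref{eq:odd}) and (\ref{eq:even}).
\item Undo the translation and return the lexicographic formula selected by (M3).
\end{enumerate}
As in \cite{GDX}, we count calls to an exact solver and operations on real numbers. We make no claim about bit complexity.

\begin{theorem}[Soundness, completeness and complexity]\label{thm:cost}
The algorithm returns an interpolant that meets the degree bound of Corollary~\ref{cor:main}. It solves one convex program and at most $n+1$ linear programs, and performs a number of further operations polynomial in $m$ and $\binom{n+D}{D}$. The output polynomials are given by a straight-line program of length $O(n^2\log D)$. For $D=2$ the convex program is a second-order cone program.
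\end{theorem}

\begin{proof}
In step 3, evaluation at $\vv_t$ shows that every feasible $\lambda_t$ is supported on the set $I_t$ from the proof of Theorem~\ref{thm:motzkin}. By (M1), an optimal one has $\lambda_{t,i}\ge1$ on all of that set. Correctness follows from the preceding sections.

A polynomial of degree at most $D$ is determined by its values at the nonnegative integer points $\bb$ with $\sum_jb_j\le D$. So $C(f_i)$ is spanned by the forms for these $\bb$, and the proof of Lemma~\ref{lem:curv} gives explicit constants for them. Every other implied constant, and hence each $M$, is obtained from these by linear algebra, arithmetic, and integer powers with exponents at most $D^n$. Powers are computed by repeated squaring. There are at most $n$ merging steps, and each adds $O(d+n\log D)$ instructions to the output. For $D=2$, the constraints of (\ref{eq:cp}) are convex quadratic. \qed
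\end{proof}

\subsection{Optimality of the degrees}\label{sec:lower}

\begin{proof}[of Theorem~\ref{thm:main}, (i) implies (iii)]
Let $S\subseteq\{1,\dots,n\}$ have $d$ elements. Consider the contradictory concave inequalities
\[ F_0:\ -w_1\ge0,\qquad F_i:\ w_i-w_{i+1}^D\ge0\quad(1\le i<n),\qquad F_n:\ w_n>0 . \]
Put $F_0$ into $\phi$. Put $F_i$ into the same formula as $F_{i-1}$ if $i\notin S$, and into the other formula if $i\in S$. The variable $w_i$ occurs exactly in $F_{i-1}$ and $F_i$, so it is common exactly when $i\in S$. Take an interpolant built from $p_1,\dots,p_k$ with $\deg p_j\le e_j$.

Choose a transcendental $\theta\in(1,D)$ with $\theta^g>D^g-1$ for $1\le g\le n$. For $0<\varepsilon<1$ and $0\le i\le n$, define the point $\gamma_i$ by
\[ w_j=0\quad(j\le i),\qquad w_j=\varepsilon^{\theta^{n-j}}\quad(j>i). \]
This point satisfies every inequality except $F_i$. So it satisfies whichever of $\phi,\psi$ does not contain $F_i$. For $i\in S$, the interpolant therefore has different truth values at $\gamma_{i-1}$ and $\gamma_i$. Let $S_j$ be the set of $i\in S$ such that $p_j$ has different signs, in $\{-,0,+\}$, at these two points. Then $S=S_1\cup\dots\cup S_k$.

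Give each variable $w_i$ the weight $\theta^{n-i}$. Since $\theta$ is transcendental, distinct monomials have distinct weights. Fix $j$, and let $m_i$ be the lightest monomial of $p_j$ that contains only $w_i,\dots,w_n$, if there is one. We take $\varepsilon$ so small that, for all $i$ and $j$, the sign of $p_j(\gamma_{i-1})$ is that of the coefficient of $m_i$. The value is $0$ if $m_i$ does not exist.

If $i\in S_j$, then $m_i$ exists and contains $w_i$, since otherwise the signs at $\gamma_{i-1}$ and $\gamma_i$ would agree. For $i<i'$ in $S_j$ we get
\[ \theta^{n-i}\le\wt(m_i)\le\wt(m_{i'})\le\theta^{n-i'}\deg p_j . \]
Thus $e_j\ge\theta^{i'-i}>D^{i'-i}-1$. As $e_j$ is an integer, $e_j\ge D^{i'-i}$. Hence $e_1,\dots,e_k$ cover $S$. \qed
\end{proof}

\section{Interpolants with rational coefficients}

An interpolant that is to be checked symbolically should have rational coefficients. However, rational convex systems can have only irrational solutions (compare \cite{BDH,SSW}), so the touching point may be irrational. We show that it can be chosen with no other real conjugate, which allows us to take norms.

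We use one standard bound \cite[Chapters 12 and 13]{BPR}. A nonempty real algebraic set in $\RR^n$, defined by rational polynomials of degree at most $D$, contains a point whose coordinates generate a number field of degree $O(D)^n$.

\begin{theorem}\label{thm:rat}
If all $f_i$ in Problem~\ref{prob} have rational coefficients, there is an interpolant $\tilde p>0$ or $\tilde p\ge0$ with $\tilde p\in\QQ[\xx]$ of degree $D^{O(n)}$. If $\tau^*<0$, then $\tilde p$ can be taken affine.
\end{theorem}

\begin{proof}
In this proof, rationality refers to the original coordinates.

\emph{The case $\tau^*<0$.} Let $\ww^0$ be the optimal point and $B$ a ball around it. We claim that $\nabla f_i(\ww^0)$ lies in the convex hull of the vectors $\nabla f_i(\bb)$ with $\bb\in B\cap\QQ^n$. Otherwise, proper separation gives a vector $\vv$ with
\[ (\nabla f_i(\bb)-\nabla f_i(\ww^0))^T\vv\ge0 \]
for all these $\bb$, and with strict inequality for at least one. By continuity the inequality holds on $B$, and in particular at $\bb=\ww^0+s\vv$ for small $s>0$. By concavity, $f_i$ is then affine on the line $\ww^0+\RR\vv$. By Lemma~\ref{lem:curv}, $C(f_i)$ vanishes at $\vv$, so the inequality is never strict. This proves the claim.

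Hence a convex combination of tangent functions of $f_i$ at rational points equals $a_i$ plus a constant, and the constant tends to $0$ as $B$ shrinks. Since $\sum_i\lambda_ia_i\equiv-1$, finitely many rational tangent inequalities are already contradictory. Each is implied by the corresponding $f_i\ge0$. Farkas' lemma over $\QQ$ and the splitting of Section~\ref{sec:base} give a rational affine interpolant.

\emph{The case $\tau^*=0$.} Discard all inequalities with index outside $I_r$. By (\ref{eq:vanish}) the remaining ones are still contradictory, and an interpolant for them is one for $\phi$ and $\psi$.

Let $V^\Phi$ be the span of the forms $\nabla f_i(\bb)^T\ww$ for $i\in\Phi$ and $\bb\in\QQ^n$. It has a rational basis, and it equals $R_r^\Phi+\spn\{a_i\mid i\in\Phi\}$. Define $V^\Psi$ likewise, and let $U$ be the common kernel of $V^\Phi+V^\Psi$. By (\ref{eq:vanish}) and Lemma~\ref{lem:curv}, the set $P\cap Q$ is the common zero set of the $f_i$ and is a translate of $U$.

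Let $\ww^0$ be the point of $P\cap Q$ orthogonal to $U$. It is the only real solution of a system of rational equations of degree at most $D$. So $\FF=\QQ(\ww^0)$ is a number field of degree $N=O(D)^n$. A real embedding of $\FF$ maps $\ww^0$ to a real solution, so it is the inclusion. Thus $N$ is odd, and the other $N-1$ embeddings $\sigma:\FF\to\mathbb C$ form complex conjugate pairs. Moreover,
\begin{equation}\label{eq:real}
\zeta\in\FF\text{ and }\sigma(\zeta)\in\RR\quad\text{imply}\quad\sigma(\zeta)=\zeta .
\end{equation}
Indeed, $[\FF:\QQ(\zeta)]$ is odd, so a real embedding of $\QQ(\zeta)$ extends to a real embedding of $\FF$.

Each $f_i$ is invariant under translations in $U$. So using $\ww^0$ as the origin does not change the translated polynomials, and these have coefficients in $\FF$. The multipliers in (M1) and the forms $\ell_t,u,v$ solve linear systems over $\FF$, so they can be chosen over $\FF$. With integer constants $M$, Lemma~\ref{lem:merge} for $s=1$ and $t=r$ gives $p\in\FF[\xx]$ and $e\le D^n$.

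The space $V^\Phi\cap V^\Psi$ consists of forms in $\xx$, contains every $\ell_t$, and has a rational basis $q_1,\dots,q_g$. In the original coordinates put $\hat q_j=q_j(\xx)-q_j(\xx^0)$, where $\xx^0$ is the common part of $\ww^0$. On $P$ we have $|\hat q_j|\lesssim\alpha_r+\omega(\alpha_r)$ by Lemma~\ref{lem:est}, so
\[ \hat q_j^{\,De}\lesssim\rho^{De-e}\alpha_r^e\lesssim\rho^{De}p . \]
Likewise $\hat q_j^{\,De}\lesssim-\rho^{De}p$ on $Q$. Hence there is an integer $M_0$ such that, for $M>M_0$, the polynomial
\[ p_{j,M}=M\rho^{De}p+\hat q_j^{\,De}\in\FF[\xx] \]
has the same sign as $p$ at every point of $P\cup Q$. Let $\sigma$ range over all $N$ embeddings, acting on coefficients, and put
\[ \tilde p=\sum_{j=1}^g\ \sum_{M=M_0+1}^{M_0+N}\ \prod_\sigma\sigma(p_{j,M})\in\QQ[\xx]. \]
At a real point, each product is $p_{j,M}$ times a product of squared absolute values. So $\tilde p\ge0$ on $P$ and $\tilde p\le0$ on $Q$.

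By (M3) a strict inequality remains. Suppose it belongs to $\phi$. At a solution of $\phi$ we have $\alpha_r>0$. Hence $p>0$ and some $\ell_t\ne0$, so some $\hat q_j\ne0$. By (\ref{eq:real}), no $\sigma(\hat q_j)$ vanishes at this point. Each of the $N-1$ nonreal $\sigma$ therefore makes $\sigma(p_{j,M})$ vanish there for at most one $M$. Since $M$ takes $N$ values, one product is positive, and $\tilde p>0$ is an interpolant. If the strict inequality belongs to $\psi$, the same argument shows that $\tilde p\ge0$ is one. Finally, $\deg\tilde p\le N(D+1)e=D^{O(n)}$. \qed
\end{proof}

By Section~\ref{sec:lower}, this degree is optimal up to the constant in the exponent. Over $\QQ$, exponential degree is needed even if any number of polynomials is allowed.

\begin{theorem}\label{thm:ratlow}
For every $l\ge1$ there is a rational instance with $D=2$, $d=1$ and $n=4l+1$ such that every interpolant with rational coefficients contains a polynomial of degree at least $3^l$.
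\end{theorem}

\begin{proof}
For rational $c$ near $1$, put $\xi=c^{1/3}$ and $g=cu+v-2c-(u-v)^2$. Consider the concave quadratic formulas
\[ A_c(u,v):\ v-u^2\ge0\wedge cu-v^2\ge0,\qquad B_c(u,v):\ g>0\wedge g+cu-v^2>0 . \]
All four polynomials vanish at $(\xi,\xi^2)$. The formula $A_c$ holds there. It implies $u^4\le cu$, and hence $u\le\xi$.

For $c=1$ the polynomials of $B_c$ have gradients $(1,1)$ and $(2,-1)$ at this point, and these signs persist for $c$ near $1$. So $B_c$ holds at $(\xi+\varepsilon,\xi^2)$ for small $\varepsilon>0$. Eliminating $v$ from the two tangent inequalities shows that $B_c$ implies $u>\xi$.

Take large primes $\pi_1<\dots<\pi_l$, and put $c_j=1+1/\pi_j$ and $\xi_j=c_j^{1/3}$. Let
\[ \phi=\Big(x\le\sum_jy_j\Big)\wedge\bigwedge_jA_{c_j}(y_j,y_j'),\qquad
\psi=\Big(x\ge\sum_jz_j\Big)\wedge\bigwedge_jB_{c_j}(z_j,z_j'). \]
With $\zeta=\sum_j\xi_j$, their projections are $x\le\zeta$ and $x>\zeta$. So every interpolant contains a nonzero polynomial that vanishes at $\zeta$.

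The prime $\pi_j$ is unramified in $\QQ(\xi_1,\dots,\xi_{j-1})$, and $c_j$ has $\pi_j$-adic valuation $-1$. Hence $c_j$ is not a cube in that field, and $\QQ(\xi_1,\dots,\xi_l)$ has degree $3^l$. An embedding of this field multiplies each $\xi_j$ by a cube root of unity. Comparing real parts shows that only the inclusion fixes $\zeta$. So $\zeta$ has degree $3^l$. \qed
\end{proof}

\section{Beyond concave polynomials}

Linear matrix inequalities and second-order cones define convex sets by polynomials that need not be concave. For such sets a single inequality may fail to exist, and we can say exactly when.

We use the {\L}ojasiewicz inequality in the following form \cite[Section 2.6]{BCR}. Let $g_1,g_2$ be continuous semialgebraic functions on a closed semialgebraic set, with $g_1=0$ wherever $g_2=0$. Then for every large $N$ there is an integer $K$ such that $|g_1|^N\lesssim\rho^{2K}|g_2|$ on the set.

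\begin{theorem}\label{thm:convex}
Let $A,B\subseteq\RR^d$ be disjoint convex semialgebraic sets, and let $L$ be the affine hull of $\overline A\cap\overline B$. There is a polynomial with $p\ge0$ on $A$ and $p<0$ on $B$ if and only if $L\cap B=\emptyset$.
\end{theorem}

\begin{proof}
Such a $p$ vanishes on the convex set $\overline A\cap\overline B$, and hence on $L$. This proves necessity. For sufficiency we prove the following by induction on $d$. For closed convex semialgebraic sets $A'$ and $B'$ there is a polynomial $p$ with $p\ge0$ on $A'$ and $p\le0$ on $B'$, whose zeros in $A'\cup B'$ lie in $\aff(A'\cap B')$.

If one set is empty, a constant works. If the relative interiors meet, as they do for nonempty sets when $d=0$, then $\aff(A'\cap B')=\aff A'\cap\aff B'$. In this case take
\[ p=\dist(\cdot,\aff B')^2-\dist(\cdot,\aff A')^2 . \]
Otherwise there is a nonconstant affine $\ell$ with $\ell\ge0$ on $A'$ and $\ell\le0$ on $B'$. The hyperplane $H=\{\ell=0\}$ contains $A'\cap B'$. By induction there is a polynomial $q$ for $A'\cap H$ and $B'\cap H$, which we extend to $\RR^d$. The {\L}ojasiewicz inequality gives an odd $N$ and constants $M>0$ and $K$ with
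\[ \max(-q,0)^N\le M\rho^{2K}\ell\ \text{ on }A',\qquad \max(q,0)^N\le-M\rho^{2K}\ell\ \text{ on }B' . \]
Then $p=2M\rho^{2K}\ell+q^N$ is positive on $A'\setminus H$, negative on $B'\setminus H$, and equal to $q^N$ on $H$. \qed
\end{proof}

\begin{corollary}\label{cor:convex}
Let $\phi$ and $\psi$ be mutually contradictory conjunctions of arbitrary strict and nonstrict polynomial inequalities, with convex solution sets. Suppose that each formula has a bounded solution set or has only common variables. Then a single polynomial inequality is an interpolant.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the projections of the solution sets to $\xx$, and let $P$ and $Q$ now be the closures of the solution sets. By hypothesis, $P$ and $Q$ project onto $\overline A$ and $\overline B$. So the convex set
\[ Z=\{(\xx,\yy,\zz)\mid(\xx,\yy)\in P,\ (\xx,\zz)\in Q\} \]
projects onto $\overline A\cap\overline B$. If $Z$ is empty, then so is $L$, and Theorem~\ref{thm:convex} applies. Otherwise the product of the polynomials in the strict inequalities vanishes on $Z$, and hence on $\aff Z$. So one of them, $g$, vanishes on $Z$. By symmetry let it belong to $\psi$.

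Suppose $(\xx,\zz)$ satisfies $\psi$ and $\xx\in L$. Join it by a segment to a point $(\xx^0,\zz^0)\in Q$ with $\xx^0$ in the relative interior of $\overline A\cap\overline B$. Points of the segment near $(\xx^0,\zz^0)$ extend to points of $Z$, so $g$ vanishes at them. Then $g$ vanishes on the whole segment, contradicting $g(\xx,\zz)>0$. Thus $L\cap B=\emptyset$, and Theorem~\ref{thm:convex} applies. \qed
\end{proof}

\begin{example}
The second hypothesis of Corollary~\ref{cor:convex} cannot be dropped. Let
\[ \phi=(x_1\ge0\wedge x_2\ge0),\qquad \psi=(x_1\le0\wedge z_1\ge0\wedge-x_1z_1\ge z_2^2\wedge z_2>x_2). \]
Both solution sets are convex, and $B=\{x_1<0\}\cup\{x_1=0,\ x_2<0\}$. The line $L=\{x_1=0\}$ meets both $A$ and $B$, so no single inequality is an interpolant. Hence Corollary~\ref{cor:main} fails if concavity of the polynomials is weakened to convexity of the solution sets.
\end{example}

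\section{Conclusion}

As in the linear case, mutually contradictory conjunctions of concave polynomial inequalities always have an interpolant that is a single inequality. Over the reals, Theorem~\ref{thm:main} gives the exact worst-case degrees for every number of polynomials. The bounds of Corollary~\ref{cor:main} are attained with one convex program followed by linear programming.

Over the rationals we have determined the optimal degree of a single inequality only up to a constant in the exponent. We have not studied the bit complexity of the algorithm or its combination with uninterpreted function symbols.

\begin{thebibliography}{99}

\bibitem{AK} R.~A. Abrams, L.~Kerzner. A simplified test for optimality. \emph{J. Optim. Theory Appl.} 25, 1978.

\bibitem{AAB} F.~Acquistapace, C.~Andradas, F.~Broglia. Separation of semialgebraic sets. \emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem{AB} G.~Averkov, L.~Br\"ocker. Minimal polynomial descriptions of polyhedra and special semialgebraic sets. arXiv:1002.0921.

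\bibitem{BPR} S.~Basu, R.~Pollack, M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}, 2nd edition. Springer, 2006.

\bibitem{BK} E.~G. Belousov, D.~Klatte. A Frank--Wolfe type theorem for convex polynomial programs. \emph{Comput. Optim. Appl.} 22, 2002.

\bibitem{BDH} D.~Bienstock, A.~Del Pia, R.~Hildebrand. Complexity, exactness, and rationality in polynomial optimization. arXiv:2011.08347.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BLY} J.~M. Borwein, G.~Li, L.~Yao. Analysis of the convergence rate for the cyclic projection algorithm applied to basic semi-algebraic convex sets. arXiv:1304.7965.

\bibitem{BW} J.~M. Borwein, H.~Wolkowicz. Facial reduction for a cone-convex programming problem. \emph{J. Austral. Math. Soc. Ser. A} 30, 1981.

\bibitem{DXZ} L.~Dai, B.~Xia, N.~Zhan. Generating non-linear interpolants by semidefinite programming. \emph{CAV}, 2013.

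\bibitem{GDX} T.~Gan, L.~Dai, B.~Xia, N.~Zhan, D.~Kapur, M.~Chen. Interpolation synthesis for quadratic polynomial inequalities and combination with EUF. arXiv:1601.04802.

\bibitem{GXX} T.~Gan, B.~Xia, B.~Xue, N.~Zhan, L.~Dai. Nonlinear Craig interpolant generation. \emph{CAV}, 2020. arXiv:1903.01297.

\bibitem{KLL} M.~Korda, J.-B. Lasserre, A.~Lazarev, V.~Magron, S.~Naldi. Urysohn in action: separating semialgebraic sets by polynomials. arXiv:2207.00570.

\bibitem{MS} J.-E. Mart\'{\i}nez-Legaz, I.~Singer. Lexicographical separation in $\RR^n$. \emph{Linear Algebra Appl.} 90, 1987.

\bibitem{McM} K.~L. McMillan. An interpolating theorem prover. \emph{Theoret. Comput. Sci.} 345, 2005.

\bibitem{Oku} T.~Okudono, Y.~Nishida, K.~Kojima, K.~Suenaga, K.~Kido, I.~Hasuo. Sharper and simpler nonlinear interpolants for program verification. arXiv:1709.00314.

\bibitem{RS} A.~Rybalchenko, V.~Sofronie-Stokkermans. Constraint solving for interpolation. \emph{J. Symbolic Comput.} 45, 2010.

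\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1998.

\bibitem{Sco} M.~S. Scott. Convexity from order: a theory of faces and generalized separation. arXiv:2609.05775.

\bibitem{SSW} L.~Slot, D.~Steurer, M.~Wiedmer. Hesse's redemption: efficient convex polynomial programming. arXiv:2511.03440.

\bibitem{WP} T.~Wang, J.-S. Pang. Global error bounds for convex quadratic inequality systems. \emph{Optimization} 31, 1994.

\bibitem{Wu} H.~Wu, J.~Wang, B.~Xia, X.~Li, N.~Zhan, T.~Gan. Nonlinear Craig interpolant generation over unbounded domains by separating semialgebraic sets. arXiv:2407.00625.

\bibitem{Yang} W.~H. Yang. Error bounds for convex polynomials. \emph{SIAM J. Optim.} 19, 2009.

\bibitem{YLP} M.~Yi, G.~Li, T.~K. Pong. Error bound for convex inequality systems via error-bound residual functions. arXiv:2612.36997.

\end{thebibliography}

\end{document}
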